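# Minimal monomial resolutions are cellular after one suspension, and in five variables no suspension is needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Tchernev proved that the minimal free resolution of every monomial ideal is supported on a homology CW-poset. We construct such a poset without choices, given the order of the variables. We show that after one suspension it is the poset of cells of a genuine CW-complex carrying the minimal resolution. In at most five variables, every monomial ideal has a minimal CW-resolution without suspension. In every characteristic other than 2, this fails in six variables.

## 1. Introduction

Let $k$ be a field, $R=k[x_1,\dots,x_m]$, and $I$ a nonzero proper monomial ideal with Betti numbers $\beta_{n,\gamma}$.

A *labeled CW-complex* is a finite CW-complex $X$ with a degree in $\mathbb N^m$ on each cell, such that the cells of degree $\le\gamma$ form a subcomplex $X_{\le\gamma}$ for every $\gamma$. It *supports* a resolution of $I$ if its homogenized cellular chain complex is a free resolution of $I$. Equivalently, $X_{\le\gamma}$ is $k$-acyclic when $x^\gamma\in I$ and empty otherwise [BS, BW].

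A finite poset $Q$ is a *homology CW-poset* (*hcw-poset*) if the order complex of each $Q_{<a}$ has the $k$-homology of a sphere of its own dimension. We write $d(a)-1$ for this dimension. Resolutions supported on labeled posets are defined as above, using the *conic chain complex* of [CT].

### Previous results

- Clark and Tchernev [CT, Theorem 6.1] proved that the minimal resolution of $I$ is always supported on an hcw-poset. They note that such posets need not come from CW-complexes, and ask for a canonical construction.
- Canonical minimal resolutions were later constructed in [EMO] and [T]. Those constructions do not provide hcw-posets or cell complexes.
- Wood [W] obtained a CW-complex whose incidence poset also supports the resolution. He assumes positive characteristic and the existence of a minimal CW-resolution with regular 2-skeleton.
- Minimal CW-resolutions are known to exist in three variables [Mi], for ideals with at most five generators [FFGY, C], and for many special families.
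- Velasco [V] found ideals with no minimal CW-resolution, including one in 284 variables.

### New results

**Theorem 1.** For every $k$ and $I$, the minimal free resolution of $I$ is supported on a labeled hcw-poset $Q$ with the following properties.

(a) $Q$ is given by an explicit recursion that depends only on $I$, the characteristic of $k$, and the order of the variables.

(b) There is a finite CW-complex $Y$ whose closed cells are subcomplexes and, ordered by inclusion, form $Q$ with two incomparable bottom elements $*,o$ adjoined. The complex $C_\bullet(Y,*;k)$ is the augmented conic chain complex of $Q$ shifted by one. With $\deg o=0$, its homogenization is the minimal free resolution of $R/I$.

The order of the variables cannot be dropped in (a). For $(xy,yz,zx)$, any supporting hcw-poset is the face poset of a tree on three vertices, and so has no symmetry of order three.

The next two theorems describe when the suspension can be removed.

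**Theorem 2.**

(a) If $m\le5$, the minimal resolution of $I$ is supported on a labeled CW-complex $X$. Moreover, the cells of $X$ carry an hcw order whose conic chain complex is $C_\bullet(X;k)$.

(b) If $\operatorname{char}k=2$ and $m\le7$, the minimal resolution of $I$ is supported on a labeled CW-complex.

(c) For all $m$ and $k$, some labeled CW-complex supports the direct sum of the minimal resolution and trivial complexes $R(-\gamma)\xrightarrow{1}R(-\gamma)$ in homological degrees 3 and 2.

**Theorem 3.** There is an explicit monomial ideal in six variables whose minimal resolution is not supported on a labeled CW-complex over any field of characteristic $\ne2$.

Thus, for $\operatorname{char}k\neq2$, **every monomial ideal in $m$ variables has a minimal CW-resolution if and only if $m\le5$.** We do not determine the threshold in characteristic 2.

The positive results combine the bases with minimal support of [CT] with the classical cell-attachment method behind Quillen's plus construction. The obstruction in Theorem 3 is modeled on the Kuiper–Massey theorem that $\mathbb{CP}^2$ is a double cover of $S^4$ branched along $\mathbb{RP}^2$, although the proof does not use that theorem.

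### Conventions

All statements are insensitive to field extension, so we take $k$ to be a prime field. For $S\subseteq[m]$, let $e_S$ be its indicator vector. We use Hochster's formula [MS, Theorem 1.34]:
$$\beta_{n,\gamma}=\dim_k\widetilde H_{n-1}(K^\gamma;k),\qquad K^\gamma=\{S\subseteq[m]:x^{\gamma-e_S}\in I\}.$$
A *circuit* in a based chain complex is a nonzero cycle with inclusion-minimal support. Circuits span the cycles.

## 2. Proof of Theorem 1

We recall the following facts from [CT, §1]. The augmented conic complex $\widetilde{\mathcal C}(Q)$ of an hcw-poset has one basis vector in degree $-1$ and one in degree $d(a)$ for each $a\in Q$. Each lower set $L$ gives a subcomplex $\widetilde{\mathcal C}(L)$, which computes the reduced homology of the order complex of $L$. The basis vector of $a$ is the cone over a top cycle of $Q_{<a}$, and its boundary generates the top homology of $\widetilde{\mathcal C}(Q_{<a})$.

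**Lemma 4.** Let $B=\bigsqcup B_n$ be a homogeneous basis of a finite free resolution of $I$, with $B_0$ mapping to monomials. Let $C$ be the augmented complex obtained by setting all $x_i=1$. Suppose that $\partial a$ is a circuit for every $a\in B\setminus B_0$.

For $a\in B_{n+1}$ of degree $\gamma$, choose $e_a\in\operatorname{supp}\partial a$. Extend $\operatorname{supp}(\partial a)\setminus\{e_a\}$ to a maximal subset $T_a\subseteq(B_n)_{\le\gamma}$ with linearly independent boundaries. Then
$$Q_{<a}=(B_0\cup\dots\cup B_{n-1})_{\le\gamma}\ \cup\ T_a\ \cup\ \{e_a\}$$
defines a labeled hcw-poset $Q$ on $B$, and $\widetilde{\mathcal C}(Q)\cong C$ compatibly with the bases.

*Proof.* The relation is transitive and compatible with degrees. Assume inductively that $B_0\cup\dots\cup B_n$ is an hcw-poset with $d=j$ on $B_j$, and that its conic complex is the truncation of $C$. This is clear for $n=0$.

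Let $a\in B_{n+1}$ have degree $\gamma$. The complex $\widetilde{\mathcal C}(Q_{<a})$ agrees with the exact complex $C_{\le\gamma}$ in degrees below $n$. It has the same $(n-1)$-boundaries by maximality of $T_a$, and its $n$-cycles are the multiples of $\partial a$. Hence $Q_{<a}$ is an $n$-dimensional homology sphere. The cone generator of $a$ can therefore be scaled to have boundary $\partial a$. ∎

**Proof of Theorem 1(a).** Let $B_0$ be the minimal monomial generators in lexicographic order. Suppose the ordered set $B_n$ and its boundary map have been constructed.

For each $\gamma$, let $Z_\gamma$ be the space of cycles supported on $(B_n)_{\le\gamma}$. Let $T_\gamma$ be the lexicographically first maximal subset of $(B_n)_{\le\gamma}$ with independent boundaries. For $e\in(B_n)_{\le\gamma}\setminus T_\gamma$, let $z(\gamma,e)$ be the unique cycle supported on $T_\gamma\cup\{e\}$ with coefficient 1 at $e$. These cycles are circuits and form a basis of $Z_\gamma$.

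Let $B_{n+1}$ consist of the pairs $(\gamma,e)$, in lexicographic order, such that
$$z(\gamma,e)\notin\sum_{\delta<\gamma}Z_\delta+\operatorname{span}\{z(\gamma,e'):e'<e\}.$$
Here $\delta<\gamma$ refers to the coordinatewise order. Give $(\gamma,e)$ degree $\gamma$ and boundary $z(\gamma,e)$.

These boundaries give bases of the quotients $Z_\gamma/\sum_{\delta<\gamma}Z_\delta$, so their homogenizations minimally generate the syzygy module. The recursion therefore produces the minimal resolution. Apply Lemma 4 with $T_{(\gamma,e)}=T_\gamma$ and $e_{(\gamma,e)}=e$. ∎

**Lemma 5.** Let $Z$ be a finite simply connected CW-complex with $\widetilde H_j(Z;k)=0$ for $j<n$, where $n\ge2$. Then every class in $H_n(Z;k)$ is, up to a nonzero scalar, represented by a map $S^n\to Z$.

*Proof.* Let $\Lambda=\mathbb Z_{(p)}$ if $k=\mathbb F_p$, and $\Lambda=\mathbb Q$ if $k=\mathbb Q$. For $j<n$, the group $\widetilde H_j(Z;\mathbb Z)$ is finite of order invertible in $\Lambda$. Serre's Hurewicz theorem [S] gives $\pi_n(Z)\otimes\Lambda\cong H_n(Z;\Lambda)$. Universal coefficients gives $H_n(Z;k)=H_n(Z;\Lambda)\otimes_\Lambda k$. ∎

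**Proof of Theorem 1(b).** The argument applies to any finite hcw-poset. The elements with $d\le1$ form the face poset of a graph. Take the unreduced suspension of this graph, with poles $*$ and $o$, as the 2-skeleton of $Y$. It has an edge for each vertex of the graph and a bigon for each edge, and has the required chain complex.

Suppose the cells for all elements with $d\le n$ have been attached, where $n\ge1$, and let $d(a)=n+1$. Let $Y_{<a}$ be the subcomplex formed by $*$, $o$ and the cells of $Q_{<a}$. By induction, its reduced homology is $k$ in degree $n+1$, generated by $\partial a$, and is zero in other degrees. Its 2-skeleton is the suspension of a connected graph, so it is simply connected.

Lemma 5 gives a map $S^{n+1}\to Y_{<a}$ representing a nonzero multiple of $\partial a$. We may take this map to be surjective. Indeed, the finite connected complex $Y_{<a}$ is the image of a path, which can be added to the map through a collapse $S^{n+1}\to S^{n+1}\vee[0,1]$.

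Attach an $(n+2)$-cell along this map and rescale the basis vector of $a$. The closure of the new cell is its union with $Y_{<a}$, as required. ∎

## 3. Proof of Theorem 2

Fix $\gamma$ and put $K=K^\gamma$. For a labeled complex $X$ and a nonempty set $S$, put $X_S=X_{\le\gamma-e_S}$. Then
$$X_{<\gamma}=\bigcup_iX_{\{i\}},\qquad X_S=\bigcap_{i\in S}X_{\{i\}}.$$
For nonempty $S\in K$, let $S^*\subseteq|K|$ be the *dual cone*, the order complex of $\{S'\in K:S'\supseteq S\}$. We need the following form of the nerve theorem.

**Lemma 6.** Suppose that $X_S$ is $k$-acyclic for nonempty $S\in K$, and empty for $S\notin K$. Then there is a map $\psi:X_{<\gamma}\to|K|$ with $\psi(X_S)\subseteq S^*$, and it induces an isomorphism on $k$-homology. If the nonempty $X_S$ are simply connected, then $\psi$ also induces a bijection on components and isomorphisms on fundamental groups.

*Proof.* Construct $\psi$ cell by cell, using that the dual cones are contractible. The homology assertion follows from Mayer–Vietoris.

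For the last assertion, attach cells of dimension $\ge3$ to make each nonempty $X_S$ contractible, in order of decreasing $|S|$. This changes neither components nor fundamental groups. The map $\psi$ extends, and the extension is a homotopy equivalence by the nerve theorem. ∎

### The construction

We build $X$ by induction over the exponents $\gamma$ of least common multiples of generators. We keep every nonempty $X_{\le\gamma}$ simply connected and $k$-acyclic. It suffices to treat these degrees, since every other nonempty $X_{\le\gamma}$ equals one of them.

For each minimal generator, add a vertex. At any other such $\gamma$, Lemma 6 applies. Starting from $X_{<\gamma}$, attach cells of degree $\gamma$ in three steps.

1. Join the components by $\beta_{1,\gamma}$ edges. The fundamental group becomes the free product $G$ of the fundamental groups of the components of $K$.
2. Attach $r$ two-cells along normal generators of $G$. Necessarily $r\ge\beta_{2,\gamma}$. This kills $H_1$ and increases $\dim_kH_2$ by $r-\beta_{2,\gamma}$.
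3. For $n=2,3,\dots$ in turn, choose circuits that form a basis of $H_n$. By Lemma 5 applied to the $n$-skeleton, nonzero multiples of these circuits are spherical. Attach $(n+1)$-cells along them. This kills $H_n$ and changes no other $k$-homology.

The number of $n$-cells of degree $\gamma$ is $\beta_{n,\gamma}$, apart from an excess of $r-\beta_{2,\gamma}$ for $n=2$ and $n=3$. A graded free resolution is the direct sum of the minimal one and trivial complexes. This proves Theorem 2(c).

For (a) and (b), we must achieve $r=\beta_{2,\gamma}$.

**Lemma 7.** Let $K$ be a connected simplicial complex with $H_1(K;k)=0$. Suppose that $K$ has at most five vertices, or that $k=\mathbb F_2$ and $K$ has at most seven vertices. Then $K$ is simply connected.

*Proof.* Let $K'$ consist of the 1-skeleton and a maximal set of triangles with independent boundaries. Then $K'$ is $k$-acyclic and $\pi_1(K')$ surjects onto $\pi_1(K)$. It suffices to show that $K'$ is collapsible.

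In the second case, this is the theorem of Bagchi and Datta [BD] that every $\mathbb F_2$-acyclic complex on at most seven vertices is collapsible.

In the first case, collapse triangles through free edges for as long as possible. Suppose some triangles remain. They generate a complex in which each edge lies in at least two triangles, so each component has at least four vertices. This complex is therefore connected, and its face numbers satisfy
$$f_0\in\{4,5\},\qquad f_1\le\tfrac32f_2,\qquad f_2\le\tbinom{f_0-1}{2}.$$
The last inequality holds because the boundaries of its triangles are independent. Its Euler characteristic is at least $f_0-f_2/2\ge2$, so it has a nonzero 2-cycle, a contradiction. Hence $K'$ collapses to a tree. ∎

A *hole* of $K$ is an induced subcomplex that is a cycle graph. Holes span $H_1(K;k)$, since chordless cycles span the cycles of a graph. A hole can be filled by a triangulated disc without new vertices.

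**Proof of Theorem 2(b).** Repeatedly fill a hole that is nonzero in $H_1$. After $\beta_{2,\gamma}$ steps we have $H_1=0$, so all components are simply connected by Lemma 7. Thus $G$ has $\beta_{2,\gamma}$ normal generators. ∎

**Proof of Theorem 2(a).** Choose holes of $K$ that form a basis of $H_1(K;k)$. We claim that they can be filled simultaneously, without new vertices, by discs with disjoint interiors.

This is clear for triangles. If there is a hole of length five, it is all of $K$. Two holes of length four share three vertices, and hence share a missing diagonal. Since three disjoint pairs do not fit in five vertices, all holes of length four share one common diagonal. Fill each of them using its other diagonal. This proves the claim.

By Lemma 7, the chosen holes normally generate $G$.

Next we represent each hole $(i_1,\dots,i_t)$ by a simple cycle in $X_{<\gamma}$. Take a closed edge path $p_1\cdots p_t$ of least length such that $p_j$ lies in $X_{\{i_j\}}$. Such paths exist because the $X_{\{i_j\}}$ are connected and consecutive ones meet. Since dual cones are contractible, the image of this path under $\psi$ is freely homotopic to the hole.

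Because the hole is induced, nonconsecutive $p_j$ are disjoint and no $p_j$ is constant. By minimality, each $p_j$ is simple and consecutive ones meet only at their common endpoint. So the path is a simple cycle, and hence a circuit.

Use these paths in step 2. The resulting resolution is minimal, and the boundary of every positive-dimensional cell is a circuit. Lemma 4 supplies the hcw order. ∎

## 4. Proof of Theorem 3

We first construct a mod 2 three-dimensional cycle $D$ in $\mathbb R^6$ and use it to define $I$. Linking with $D$ will give a double cover of any minimal CW-resolution of $I$. This cover prevents the attachment of a required 5-cell.

### 4.1. Ten coloured staircases

Pair the indices as $12,34,56$, and write $\bar i$ for the partner of $i$. Let $\Sigma$ be the six-vertex projective plane whose triangles form the two groups
$$123,\ 124,\ 345,\ 346,\ 561,\ 562\qquad\text{and}\qquad135,\ 146,\ 236,\ 245.$$
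Each edge other than the three pairs lies in one triangle from each group.

For each triangle $P$ we specify points of $\mathbb N^P$ called *pegs* and *corners*. The pegs are coloured by the three indices outside $P$.

If $P$ is in the second group, its pegs are the points $3e_i$ for $i\in P$, with colour $\bar i$. Its only corner is $(3,3,3)$.

If $P=\{i,\bar i,u\}$ is in the first group, it is adjacent to triangles $\{i,u,w\}$ and $\{\bar i,u,\bar w\}$. Choose the names so that $w$ is odd. In the coordinates $(i,\bar i,u)$, the pegs are as follows.

| Colour | Pegs |
|---|---|
| $\bar u$ | $(5,0,0),\ (0,5,0),\ (0,0,3)$ |
| $w$ | $(3,0,2),\ (4,4,0)$ |
| $\bar w$ | $(0,3,1)$ |

The corners are $(3,3,3)$, $(5,3,2)$, $(5,4,1)$ and $(4,5,1)$. There are 28 corners in all. Inspection gives the following property.

> **(C)** Each corner $a$ of $P$ lies above exactly three pegs of $P$, one of each colour. Each of these pegs agrees with $a$ in exactly one coordinate of $P$, and the three coordinates are distinct.

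Given $a$, write $j'$ for the colour of the peg that agrees with $a$ in coordinate $j$. Let $\Delta^a$ be the complex with triangles
$$ijl,\qquad i'jl,\qquad ii'j',$$
taken over all orderings $(i,j,l)$ of $P$. It is a six-vertex projective plane containing all edges. A set is a face of $\Delta^a$ exactly when its complement is not.

Let $V_P$ be the union of the boxes $[0,a]$ over the corners of $P$. For $P$ in the first group, its slices at heights in $(0,1)$, $(1,2)$ and $(2,3)$ are respectively
$$([0,5]\times[0,4])\cup([0,4]\times[0,5]),\qquad[0,5]\times[0,3],\qquad[0,3]^2.$$

Let $F_c$ be the set of points of $V_P$ lying above a peg of colour $c$, and put $E_{cc'}=F_c\cap F_{c'}$. The three sets $F_c$ tile the outer surface of $V_P$. Write $c,c',c''$ for the three colours. As mod 2 chains, and up to terms in the three coordinate planes of $\mathbb R^P$,
$$\partial V_P=\sum_cF_c,\qquad\partial F_c=E_{cc'}+E_{cc''},\qquad\partial E_{cc'}=\text{the sum of the corners of }P.\tag{1}$$

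### 4.2. The cycle $D$

Put $b=(6,\dots,6)$. For a box $A\subset\mathbb R^6_{\ge0}$ and a set $T$ of coordinates that vanish on $A$, write
$$A\prod_{t\in T}r_t=\{b-v+\rho:\ v\in A,\ \rho\in\mathbb R_{\ge0}^T\}.$$
We regard sums of these sets as locally finite mod 2 chains. Their boundaries obey the Leibniz rule with $\partial r_t=1$. Define
$$D_P=V_P+\sum_cF_c\,r_c+\sum_{\{c,c'\}}E_{cc'}\,r_{c''}(r_c+r_{c'}).\tag{2}$$

By (1), $\partial D_P$ is the sum of three *traces*, one for each edge of $P$. A trace is obtained from (2) by intersecting $V_P$, $F_c$ and $E_{cc'}$ with the coordinate plane of that edge. We now add terms to $\sum_PD_P$ that cancel all the traces. Write $p_i$ for the point $5e_i$.

**The three pairs.** We treat $12$; the other two follow by shifting indices by 2 modulo 6. In the coordinates $(1,2)$, put
$$f_0=\{5\}\times[0,4]+[0,4]\times\{5\},\qquad q=(5,4)+(4,5),\qquad H=f_0+q\,r_6,$$
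where all sums are sums of chains. The traces of $D_{123}$ and $D_{124}$ add up to $H(r_3+r_4)$, and $\partial H=p_1+p_2$. Adding the term $Hr_3r_4$ replaces these two traces by
$$(p_1+p_2)r_3r_4.\tag{3}$$

**The other twelve edges.** Such an edge $\{i,u\}$ lies in triangles $\{i,\bar i,u\}$ and $\{i,u,w\}$. Rename $(i,\bar i,u,\bar u,w,\bar w)$ as $(1,2,3,4,5,6)$. In the coordinates $(1,3)$, the pegs of $123$ in this plane are $(5,0)$, $(3,s)$ and $(0,3)$, with colours $4,5,4$, where $s\in\{1,2\}$. Put
$$U=[3,5]\times[0,s],\qquad f=\{5\}\times[0,s],\qquad g=[3,5]\times\{s\}+\{3\}\times[s,3],$$
$$h=\{3\}\times[0,3],\qquad h'=[0,3]\times\{3\},\qquad\ell=[3,5]\times\{0\}.$$
The traces of $D_{123}$ and $D_{135}$ are respectively
$$[0,3]^2+U+(f+h')r_4+g\,r_5+\big((5,s)+(3,3)\big)r_6(r_4+r_5)$$
and
$$[0,3]^2+h\,r_2+h'r_4+(3,3)\,r_6(r_2+r_4).$$
Their sum is $W+\big(h+(3,3)r_6\big)r_2$, where
$$W=U+f\,r_4+g\,r_5+(5,s)\,r_6(r_4+r_5)+(3,3)\,r_5r_6.$$
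Since $\partial U+f+g=h+\ell$, we get
$$\partial W=h+(3,3)r_6+\ell+p_1r_4.$$
Adding the term $Wr_2$ therefore replaces the two traces by
$$(\ell+p_1r_4)r_2.\tag{4}$$

**The six vertices.** On axis 1, the remainders (3) and (4) come from the edges $12$, $13$ and $14$. Their sum is
$$p_1r_3r_4+(\ell+p_1r_4)r_2+(\ell+p_1r_3)r_2=\partial(p_1r_2r_3r_4).$$
Add the term $p_1r_2r_3r_4$, and the corresponding term on each of the other five axes.

The resulting chain $D$ is a mod 2 three-cycle. Let $|D|$ be the union of all its terms. For each corner $a$, put $\alpha_a=b-a$.

**Lemma 8.** Every point of $|D|$ lies above some $\alpha_a$. For each corner $a$:

(i) $\alpha_a+e_T\in|D|$ for all $T\in\Delta^a$;

(ii) if $d\in|D|$ and $d\ge\alpha_a$, then $\operatorname{supp}(d-\alpha_a)\in\Delta^a$.

*Proof.* Every box used in $D$ lies in some $V_P$, which gives the first assertion. By (C), we have $[a-e_j-e_l,a]\subseteq F_{i'}$ and $[a-e_i,a]\subseteq E_{j'l'}$. Together with (2), this gives (i).

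Say that $(v,T)$ *occurs* in a chain if the chain has a term $A\prod_{t\in T'}r_t$ with $v\in A$ and $T\subseteq T'$. We claim:

> If $(v,T)$ occurs in $D$ and $v\in V_P$, then $(v,T\setminus P)$ occurs in $D_P$.

We check this according to the support of $v$, with the namings used above.

*Support of size three.* Only $D_P$ contributes.

*Support $12$.* The set $T$ is empty, or is contained in $34$ on $f_0$, in $5$ on $F_5$, or in $346$ or $56$ at the two points of $q$. Deleting 3 gives a pair occurring in $D_{123}$. Deleting 4 gives a pair occurring in $D_{124}$.

*Support $13$.* Every nonempty $T$ is contained in a set from this table.

| $v$ lies in | $U$ or $h$ | $h'$ | $f$ | $g$ | $\{(5,s)\}$ | $\{(3,3)\}$ |
|---|---|---|---|---|---|---|
| Sets | $2$ | $4$ | $24$ | $25$ | $246,\ 256$ | $46,\ 256$ |

Deleting 2 gives pairs occurring in $D_{123}$. If $v\in[0,3]^2$, deleting 5 gives pairs occurring in $D_{135}$, because $U$ and $g$ meet this square only inside $h$.

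*Support contained in $\{1\}$.* We have $T=\emptyset$ for $v_1<3$, $T\subseteq\{2\}$ for $3\le v_1<5$, and $T\subseteq\{2,3,4\}$ for $v_1=5$. On this axis, the staircases of $135$, $146$ and $156$ end at $3e_1$, with colour 2. Those of $123$ and $124$ end at $5e_1$, with colours 4 and 3 respectively. This proves the claim.

For (ii), write $d=b-v+\rho$ using a term of $D$, and put $T=\operatorname{supp}\rho$. Let $P$ be the triangle of $a$. Since $v$ and $\rho$ have disjoint supports, $d\ge\alpha_a$ means $v\le a$. Hence $v\in V_P$ and
$$\operatorname{supp}(d-\alpha_a)=(T\setminus P)\cup\{j\in P:v_j<a_j\}.$$
By (C), $v\in F_{j'}$ forces $v_j=a_j$. By the claim, $(v,T\setminus P)$ occurs in one of the three kinds of terms in (2). The support is accordingly contained in a triangle of the form $ijl$, $i'jl$ or $ii'j'$. ∎

### 4.3. The ideal

Define
$$I=\big(x^{\alpha_a-e_F}:\ a\text{ a corner},\ F\text{ a triangle of }\Delta^a\big)\subset k[x_1,\dots,x_6].$$
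This is a list of 280 monomials with exponents between 0 and 6.

Let $\hat I\subset\mathbb R^6$ be the set of points lying above the exponent of a generator. Let $\hat J$ be the set of points lying above some $\alpha_a$. Then $|D|\subseteq\hat J\subseteq\hat I$. With $\mathbf 1=(1,\dots,1)$, we have
$$d-\tau\mathbf 1\notin\hat I\qquad\text{for all }d\in|D|\text{ and }\tau>0.\tag{5}$$
To see this, note that the coordinatewise ceiling $\lceil d\rceil$ also lies in $|D|$. If (5) failed, we would have $\lceil d\rceil\ge\alpha_a+e_{F^c}$ for some corner $a$ and some triangle $F\in\Delta^a$. Since $F^c\notin\Delta^a$, this contradicts Lemma 8(ii).

**Lemma 9.** Assume $\operatorname{char}k\neq2$.

(i) $\beta_{n,\gamma}=0$ whenever $n\le2$ and $\gamma\in\hat J$.

(ii) $K^b$ is the boundary of the 5-simplex.

(iii) $b-e_S\in\hat J$ if and only if $S\in\Sigma$.

*Proof.* (i) By definition, $K^{\alpha_a}\supseteq\Delta^a$. If $F\notin\Delta^a$, then $F^c\in\Delta^a$, so $\alpha_a+e_{F^c}\in|D|$. By (5), $F\notin K^{\alpha_a}$. Thus $K^{\alpha_a}=\Delta^a\cong\mathbb{RP}^2$, which is $k$-acyclic.

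Now let $\gamma\ge\alpha_a+e_i$ for some $i$. Since $\Delta^a$ contains every edge, $K^\gamma$ contains every triangle through $i$. So $K^\gamma$ is connected and simply connected. Hochster's formula gives (i).

(ii) Since $b\in|D|$, (5) shows that $[6]\notin K^b$. Given a five-element set $S$, take a triangle $P\subset S$ of $\Sigma$ and a corner $a$ of $P$. Then $b-e_S\ge\alpha_a-e_{S\setminus P}$, and the edge $S\setminus P$ lies in $\Delta^a$. Hence $S\in K^b$.

(iii) The supports of the corners are exactly the triangles of $\Sigma$. ∎

### 4.4. The obstruction

Let $\operatorname{char}k\ne2$, and suppose that a labeled CW-complex $X$ supports the minimal resolution of $I$. We use the notation of Lemma 6 with $\gamma=b$. Thus $X_S=X_{\le b-e_S}$ and $\psi:X_{<b}\to|K^b|=S^4$.

**Step 1: a double cover of $X$.** Let $\pi:\mathbb R^6\to\mathbb R^6/\mathbb R\mathbf 1\cong\mathbb R^5$ be the projection. By (5), $\pi$ is injective on $|D|$. Mod 2 linking number with the closed polyhedral three-cycle $\pi(D)$ defines a class
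$$\omega\in H^1(\mathbb R^5\setminus\pi|D|;\mathbb F_2).$$
The set $\pi(\hat I\setminus\hat J)$ misses $\pi|D|$. Indeed, for $d\in|D|$, the point $d+\tau\mathbf 1$ lies in $\hat J$ if $\tau\ge0$, and outside $\hat I$ if $\tau<0$.

For $\gamma\in\hat I$, the set $\hat I_{\le\gamma}$ is star-shaped about $\gamma$, and hence contractible. We can therefore construct, cell by cell, a map $\varphi:X^{(2)}\to\hat I$ that sends each cell of degree $\gamma$ into $\hat I_{\le\gamma}$. By Lemma 9(i), its image misses $\hat J$. The class
$$(\pi\varphi)^*\omega\in H^1(X^{(2)};\mathbb F_2)=H^1(X;\mathbb F_2)$$
defines a double cover $\tilde X\to X$.

**Step 2: for nonempty $S\in K^b$, the cover is connected over $X_S$ exactly when $S\in\Sigma$.** If $S\notin\Sigma$, the contractible set $\hat I_{\le b-e_S}$ misses $\hat J$ by Lemma 9(iii). The cover is then trivial over $X_S$.

Now let $P$ be a triangle of $\Sigma$ and put $\gamma=b-e_P$. Choose a vertex in each of the three complexes $X_{P\cup\{c,c'\}}$, where $c,c'\notin P$ are distinct. Join these vertices by edge paths in the three connected complexes $X_{P\cup\{c\}}$, obtaining a loop $\lambda_P$.

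Consider the hexagonal disc
$$M=\{\gamma-t:\ t\in[0,1]^{P^c},\ \min_{c\notin P}t_c=0\}.$$
Both $\partial M$ and $\varphi(\lambda_P)$ consist of three paths in the sets $\hat I_{\le\gamma-e_c}$, with endpoints in the sets $\hat I_{\le\gamma-e_c-e_{c'}}$. All these sets are contractible and miss $\hat J$. The two loops are therefore freely homotopic in $\hat I\setminus\hat J$.

By Lemma 9(ii), $M\subset\hat I$. Every point of $M$ other than $\gamma$ has at least four coordinates below 6, so lies outside $\hat J$. Near $\gamma$, the cycle $D$ consists of the single term $V_P$. Hence $\pi(M)$ meets $\pi(D)$ exactly once, and transversally.

The cover is therefore nontrivial along $\lambda_P$. It follows that it is connected over $X_S$ for every nonempty $S\subseteq P$.

**Step 3: a branched cover of $S^4$.** Form a cell complex $N$ with one copy $(S,C)$ of the simplex $S$ for each nonempty $S\in K^b$ and each component $C$ of the preimage $\tilde X_S$. The faces of $(S,C)$ are the pairs $(S',C')$ with $S'\subseteq S$ and $C'\supseteq C$.

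By Step 2, the projection $N\to S^4$ is one-to-one over $|\Sigma|$ and a double covering elsewhere. The loops $\lambda_P$ show that the monodromy around each triangle of $\Sigma$ is nontrivial.

All links in $N$ are spheres:

- Over a face outside $\Sigma$, the link is unchanged.
- Over a triangle of $\Sigma$, it is the connected double cover of a circle.
- Over an edge of $\Sigma$, it is the double cover of $S^2$ branched at two points.
- Over a vertex, it is the double cover of the boundary of a 4-simplex branched along a pentagon. The pentagon bounds a fan of three triangles, so it is unknotted and the cover is $S^3$.

Thus $N$ is a closed connected 4-manifold, oriented by pulling back the orientation of $S^4$. Counting cells gives
$$\chi(N)=2\chi(S^4)-\chi(\mathbb{RP}^2)=3.\tag{6}$$

As in Lemma 6, there is a map $\tilde\psi:\tilde X_{<b}\to N$ that sends each component $C$ of $\tilde X_S$ into the dual cone of $(S,C)$. The two composites
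$$\tilde X_{<b}\to N\to S^4\qquad\text{and}\qquad\tilde X_{<b}\to X_{<b}\xrightarrow{\psi}S^4$$
both send each $\tilde X_S$ into the contractible set $S^*$. They are therefore homotopic.

**Step 4: the contradiction.** By Lemma 9(ii) and Hochster's formula, $X$ has exactly one cell of degree $b$, and it has dimension 5. Let $\theta:S^4\to X_{<b}$ be its attaching map. Since $X_{\le b}$ is $k$-acyclic, $\theta$ induces an isomorphism on $H_4(-;k)$. By Lemma 6, $\psi\theta$ has nonzero degree.

The sphere $S^4$ is simply connected, so $\theta$ lifts to a map $\tilde\theta:S^4\to\tilde X_{<b}$. By Step 3, the map $\tilde\psi\tilde\theta:S^4\to N$ has nonzero degree. By Poincaré duality, such a map is injective on rational cohomology. Hence $N$ is a rational homology sphere and $\chi(N)=2$. This contradicts (6) and proves Theorem 3. ∎

Adjoining unused variables gives a counterexample for every $m\ge6$.
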